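# A PENALIZATION PROOF OF THE GLOBAL GRADIENT ESTIMATE FOR QUASILINEAR PARABOLIC EQUATIONS WITH MEASURE DATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Q.-H. Nguyen's weighted Lorentz estimate for the gradient of solutions to
$$u_t-\operatorname{div}(A(x,t,\nabla u))=\mu$$
in $\Omega\times(0,T)$, where $\Omega$ is Reifenberg flat, $A$ has small mean oscillation in $x$, and $\mu$ and $u(0)$ are measures. We freeze the coefficients in an equation carrying a penalization term. This makes higher integrability, boundary compactness arguments and boundary Lipschitz theory unnecessary. The only regularity theorem we quote is local boundedness for linear equations. The same theorem also yields the global pointwise potential estimate.

## 1. Introduction

This article concerns the problem
$$
\begin{cases}
u_t-\operatorname{div}(A(x,t,\nabla u))=\mu&\text{in }\Omega_T=\Omega\times(0,T),\\
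u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma&\text{in }\Omega.
\end{cases}\tag{1.1}
$$
Here $\Omega\subset\mathbb R^N$ is bounded and open, $N\ge2$, and $\mu,\sigma$ are finite signed measures on $\Omega_T$ and $\Omega$. The Carathéodory field $A:\mathbb R^N\times\mathbb R\times\mathbb R^N\to\mathbb R^N$ obeys, with constants $\Lambda_1,\Lambda_2>0$,
$$
|A(x,t,\zeta)|\le\Lambda_1|\zeta|,\qquad
(A(x,t,\zeta)-A(x,t,\xi))\cdot(\zeta-\xi)\ge\Lambda_2|\zeta-\xi|^2.\tag{1.2}
$$

Existence for such problems goes back to Boccardo and Gallouët [3]; see also [2]. Duzaar and Mingione [10] proved local potential estimates. For elliptic equations, Mingione [13] and Phuc [17] bounded the gradient by a fractional maximal function of the data. Gradient estimates for parabolic equations on Reifenberg flat domains were developed by Byun and Wang [7].

The global theory of (1.1) is due to Nguyen [15]. Its central result, [15, Theorem 2.20], is the weighted estimate stated below as Theorem 2.2. The Lorentz–Morrey bounds, capacitary bounds and Riccati existence theorem on Reifenberg flat domains in [15] are deduced from it. Versions for $p$-growth appear in [4, 6].

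Near the boundary, the proof in [15, Section 7] compares $u$ successively with solutions of the homogeneous equation, the frozen equation, and the frozen equation in a half-cylinder. The second comparison needs a boundary reverse Hölder inequality, obtained from Gehring's lemma and the self-improvement of capacity density. The third needs a compactness argument and Lieberman's boundary gradient estimate. The solution itself comes from a stability theorem for renormalized solutions. The later papers [5, 16] use the same comparisons for divergence-form data.

Our aim is to dispense with these tools. Given a bounded solution $h$ of the homogeneous equation in a cylinder, we solve, in the rough domain itself,
$$
v_t-\operatorname{div}(\overline A(t,\nabla v))=\frac{\kappa\,(h-v)}{(\eta+\delta)^2},\tag{1.3}
$$
where $\overline A$ is the frozen field and $\eta$ is the distance to the parabolic boundary of the cylinder. The penalization is strong enough to absorb the errors from using $\eta$ as a cut-off. It is also weak enough that $\eta|\nabla v|$ stays bounded outside a thin strip along $\partial\Omega$. The oscillation of $A$ is therefore integrated against a bounded function, apart from the strip, which an explicit barrier controls.

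The closest precedent we know for (1.3) is due to De Filippis, Kuusi and Mingione [9]. They use an $L^1$ penalization to build comparison functions with bounded right-hand side, and obtain second order estimates for autonomous elliptic equations. Our other ingredients are classical: truncation [2, 3], comparison with the homogeneous equation [10], barriers, and the level-set method of Caffarelli and Peral [8] as used in [15, 17].

We also reprove the pointwise estimate [15, Theorem 2.1], on which the Lane–Emden results of [15] rest. That argument is the standard Green function duality (compare [1]), applied after linearization. The applications in [15], its estimates on uniformly thick domains and its statements on renormalized solutions are not treated here.

## 2. Main Results

We write $z=(x,t)$, $T_0=\operatorname{diam}(\Omega)+T^{1/2}$, and
$$
Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t),\qquad
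\tilde Q_\rho(z)=B_\rho(x)\times(t-\rho^2/2,t+\rho^2/2).
$$
The sets $\tilde Q_\rho(z)$ are the balls of the metric $d(z,z')=\max\{|x-x'|,\sqrt{2|t-t'|}\}$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $N,\Lambda_1,\Lambda_2$, unless a subscript indicates more.

We regard
$$\nu=\mu+\sigma\otimes\delta_{\{t=0\}},\qquad \omega=|\nu|=|\mu|+|\sigma|\otimes\delta_{\{t=0\}}$$
as measures on $\mathbb R^{N+1}$, and extend $u$ and $\nabla u$ by zero outside $\Omega_T$. Put
$$
\mathbb M(F)(z)=\sup_{\rho>0}\frac1{|\tilde Q_\rho|}\int_{\tilde Q_\rho(z)}|F|,\qquad
\mathbb M_1[\omega](z)=\sup_{\rho>0}\frac{\omega(\tilde Q_\rho(z))}{\rho^{N+1}},\qquad
\mathbb I_2^R[\omega](z)=\int_0^R\frac{\omega(\tilde Q_\rho(z))}{\rho^{N}}\frac{d\rho}\rho .
$$

**Theorem 2.1.** *Under (1.2), problem (1.1) has a distributional solution $u$ with*
$$-K\,\mathbb I_2^{2T_0}[\nu^-]\le u\le K\,\mathbb I_2^{2T_0}[\nu^+]\quad\text{a.e. in }\Omega_T,$$
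*where $K=K(N,\Lambda_1,\Lambda_2)$.*

The gradient estimate requires in addition
$$|A(x,t,\zeta)-A(x,t,\xi)|\le\Lambda_1|\zeta-\xi|.\tag{2.1}$$
For a ball $B$, let $\overline A_B(t,\zeta)$ be the mean of $A(\cdot,t,\zeta)$ over $B$, and set
$$
\Theta_B(x,t)=\sup_{\zeta\ne0}\frac{|A(x,t,\zeta)-\overline A_B(t,\zeta)|}{|\zeta|},\qquad
[A]^{R_0}=\sup_{(y,\tau),\ 0<r\le R_0}\frac1{|Q_r|}\int_{Q_r(y,\tau)}\Theta_{B_r(y)} .
$$
The field $\overline A_B$ inherits (1.2) and (2.1), and $\Theta_B\le2\Lambda_1$.

The set $\Omega$ is *$(\delta,R_0)$-Reifenberg flat* if each $y\in\partial\Omega$ and $0<r\le R_0$ admit a unit vector $\mathbf n$ with
$$
B_r(y)\cap\{(x-y)\cdot \mathbf n>\delta r\}\subset B_r(y)\cap\Omega\subset\{(x-y)\cdot \mathbf n>-\delta r\}.\tag{2.2}
$$

A positive function $w\in L^1_{\rm loc}(\mathbb R^{N+1})$ belongs to $A_\infty$, with constants $[w]_{A_\infty}=(C_w,\theta)$, if
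$$w(E)\le C_w(|E|/|Q|)^\theta\,w(Q)\tag{2.3}$$
for all $Q=\tilde Q_\rho(z)$ and all measurable $E\subset Q$. Up to a normalizing factor,
$$\|F\|_{L^{q,s}(\Omega_T,dw)}=\big\|\lambda\,w(\{|F|>\lambda\}\cap\Omega_T)^{1/q}\big\|_{L^s((0,\infty),\,d\lambda/\lambda)}.$$

**Theorem 2.2.** *Assume (1.2) and (2.1). Problem (1.1) has a distributional solution $u$ with the following property. Given $w\in A_\infty$, $0<q<\infty$ and $0<s\le\infty$, there is $\delta=\delta(N,\Lambda_1,\Lambda_2,q,s,[w]_{A_\infty})\in(0,1)$ such that*
$$
\|\mathbb M(|\nabla u|)\|_{L^{q,s}(\Omega_T,dw)}\lesssim_{q,s,[w]_{A_\infty}}\Big(1+\frac{T_0}{R_0}\Big)^{N+1}\|\mathbb M_1[\omega]\|_{L^{q,s}(\Omega_T,dw)}\tag{2.4}
$$
*whenever $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]^{R_0}\le\delta$.*

**Remark 2.3.** Theorem 2.2 contains [15, Theorem 2.20]. There $q\ge1$, and $A$ is differentiable in $\zeta$ with $|A_\zeta|\le\Lambda_1$, which implies (2.1). Smallness is imposed there on an $L^{s_0}$ mean of $\Theta_B$ with $s_0>2$, which dominates our $L^1$ mean. The same solution serves in Theorems 2.1 and 2.2.

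## 3. Solutions and Their Basic Properties

**Definition 3.1.** A *distributional solution* of (1.1) is a function $u$ that lies in $L^p(0,T;W^{1,p}_0(\Omega))$ for all $1\le p<\frac{N+2}{N+1}$ and satisfies
$$\int_{\Omega_T}\big(-u\varphi_t+A(x,t,\nabla u)\cdot\nabla\varphi\big)=\int\varphi\,d\nu\qquad\text{for all }\varphi\in C^1_c(\Omega\times[0,T)).$$

A *weak solution* always means one in $L^2_tH^1_x\cap C_tL^2_x$. We use the elementary theory of these solutions freely [11, 12]. Under (1.2), the Cauchy–Dirichlet problem with an $L^2$ right-hand side is solvable on any bounded open set, also after adding a term $c(x,t)v$ with $0\le c\in L^\infty$. One may test with truncations of the solution multiplied by cut-offs, and the comparison principle holds.

A weak solution $v$ in $Q_r\cap(\Omega\times\mathbb R)$ *vanishes on $\partial\Omega$* if $\phi v\in L^2_tH^1_0(\Omega\cap B_r)$ for every Lipschitz $\phi(x)$ vanishing on $\partial B_r$. We then extend $v$ by zero to $Q_r$.

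Call a measurable matrix field $a$ *admissible* if $|a|\le3\Lambda_1$ and $a\zeta\cdot\zeta\ge\Lambda_2|\zeta|^2$ for all $\zeta$. If vector fields $F,\xi$ satisfy $|F|\le\Lambda_1|\xi|$ and $F\cdot\xi\ge\Lambda_2|\xi|^2$, then $F=a\xi$ with the admissible matrix
$$
a=|\xi|^{-2}\big((F\cdot\xi)I+F\otimes\xi-\xi\otimes F\big),\qquad a=\Lambda_2I\ \text{ where }\xi=0.\tag{3.1}
$$
Thus a solution of a quasilinear equation satisfying (1.2) also solves a linear equation. For linear equations we quote the local boundedness theorem of De Giorgi and Moser; see [14] and [11, Chapter VI].

**Theorem 3.2.** *Let $a$ be admissible and let $f,F$ be bounded. If $v$ is a weak solution of $v_t-\operatorname{div}(a\nabla v)=f+\operatorname{div}F$ in $Q_r\cap(\Omega\times\mathbb R)$ vanishing on $\partial\Omega$, then*
$$\|v\|_{L^\infty(Q_{r/2})}\lesssim r^{-N-2}\int_{Q_r}|v|+r^2\|f\|_{L^\infty(Q_r)}+r\|F\|_{L^\infty(Q_r)}.$$

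No regularity of $\partial\Omega$ is involved, since the test functions in the iteration vanish wherever $v$ does. When $F=0$, testing with $\psi^2v$ gives Caccioppoli's inequality
$$
\int\psi^2|\nabla v|^2\lesssim\int\big(|\nabla\psi|^2+|(\psi^2)_t|\big)v^2+\int\psi^2|fv|\tag{3.2}
$$
for cut-offs $\psi$ vanishing on the parabolic boundary of $Q_r$.

The next two statements are known [2, 3]. We include their proofs.

**Lemma 3.3.** *Let $v$ be a weak solution of $v_t-\operatorname{div}F=f$ in a bounded cylinder $O\times(t_1,t_2)$, with zero initial and lateral values. Suppose that $f,F\in L^2$, $F\cdot\nabla v\ge\Lambda_2|\nabla v|^2$ and $\|f\|_{L^1}\le m$. Then, for all $k,\lambda>0$ and all measurable $E$,*
$$\sup_t\int_O|v|\,dx\le m,\qquad\int_{\{|v|<k\}}|\nabla v|^2\lesssim km,\tag{3.3}$$
$$|\{|\nabla v|>\lambda\}|\lesssim(m/\lambda)^{\frac{N+2}{N+1}},\qquad\int_E|\nabla v|\lesssim m|E|^{\frac1{N+2}}.\tag{3.4}$$

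**Proof.** We may take $m=1$. Test with $T_k(v)=\max\{-k,\min\{v,k\}\}$. This gives the second bound in (3.3), and the first follows on dividing by $k$ and letting $k\to0$. By the Gagliardo–Nirenberg inequality,
$$k^{2+2/N}|\{|v|\ge k\}|\le\int|T_k(v)|^{2+2/N}\lesssim\sup_t\|v(t)\|_{L^1}^{2/N}\int|\nabla T_k(v)|^2\lesssim k.$$
Hence $|\{|\nabla v|>\lambda\}|\lesssim k^{-1-2/N}+k\lambda^{-2}$. The choice $k=\lambda^{N/(N+1)}$ proves the first bound in (3.4). Integration in $\lambda$ proves the second. ∎

Let $\varphi_n\ge0$ be mollifiers supported in $B_{1/n}(0)\times(0,n^{-2})$, and put $f_n=\varphi_n*\nu$. Let $u_n$ be the weak solution of (1.1) with right-hand side $f_n$ and zero initial value. Extended by zero, it solves the same equation in $\Omega\times(-\infty,T)$.

**Proposition 3.4.** *A subsequence of $(u_n)$ converges in $L^p(0,T;W_0^{1,p}(\Omega))$, for all $1\le p<\frac{N+2}{N+1}$, to a distributional solution $u$ of (1.1).*

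**Proof.** By (3.4), $(u_n)$ is bounded in these spaces. The equation then bounds $(u_n)_t$ in $L^1(0,T;H^{-l}(\Omega))$ for $l>1+N/2$. By the Aubin–Lions lemma [18, Corollary 4], a subsequence converges in $L^1(\Omega_T)$. Applying (3.3) to $u_n-u_j$ gives
$$|\{|\nabla u_n-\nabla u_j|>\lambda\}|\le|\{|u_n-u_j|\ge k\}|+Ck\lambda^{-2}\omega(\mathbb R^{N+1}).$$
Letting $n,j\to\infty$ and then $k\to0$ shows that the gradients converge in measure. By (3.4) they converge in every $L^p$ under consideration, so we can pass to the limit in the equation. ∎

From now on $u$ is this solution, and $(u_n)$ is the convergent subsequence.

## 4. Global Pointwise Estimates

**Proof of Theorem 2.1.** Take $\tilde Q_\varepsilon(z_0)\subset\Omega_T$ and put $\phi=\chi_{\tilde Q_\varepsilon(z_0)}/|\tilde Q_\varepsilon|$. Write $A(x,t,\nabla u_n)=a\nabla u_n$ as in (3.1). Let $G\ge0$ solve
$$-G_t-\operatorname{div}(a^{\mathsf T}\nabla G)=\phi\quad\text{in }\Omega\times\mathbb R,$$
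with $G=0$ on $\partial\Omega$ and for $t\ge T$. By (3.3) with time reversed, $\int G(x,t)\,dx\le1$ for all $t$.

Given $z=(x,t)$, let $r=(d(z,z_0)+\varepsilon)/4$ and $P=B_r(x)\times(t,t+r^2)$. If $P$ meets $\tilde Q_\varepsilon(z_0)$, then $r<\varepsilon$. So in all cases $r^2\|\phi\|_{L^\infty(P)}\lesssim r^{-N}$. Theorem 3.2, applied in the cylinders $P$ with time reversed, gives $G\lesssim(d(\cdot,z_0)+\varepsilon)^{-N}$ a.e. Consequently
$$\int\phi\,u_n=\int Gf_n\lesssim\int(d(\cdot,z_0)+\varepsilon)^{-N}\,(\varphi_n*\nu^+).$$
Let $n\to\infty$ and then $\varepsilon\to0$. At each Lebesgue point $z_0$ of $u$ we obtain
$$u(z_0)\lesssim\int d(\cdot,z_0)^{-N}\,d\nu^+\lesssim\mathbb I_2^{2T_0}[\nu^+](z_0).$$
The last step is Fubini's theorem, since $d(\cdot,z_0)\le\sqrt2\,T_0$ on $\overline{\Omega_T}$. The lower bound follows in the same way from $f_n\ge-\varphi_n*\nu^-$. ∎

## 5. Interior and Boundary Estimates

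In the rest of the paper (2.1) is assumed.

### 5.1. Equations independent of $x$

**Lemma 5.1.** *Let $\overline A(t,\zeta)$ satisfy (1.2) and (2.1). If $v$ is a weak solution of $v_t-\operatorname{div}(\overline A(t,\nabla v))=f$ in $Q_r$, with $v$ and $f$ bounded, then*
$$\|\nabla v\|_{L^\infty(Q_{r/8})}\lesssim r^{-1}\|v\|_{L^\infty(Q_r)}+r\|f\|_{L^\infty(Q_r)}.$$

**Proof.** For a unit vector $\mathbf e$ and $0<\tau<r/4$, let $v^\tau=(v(x+\tau \mathbf e,t)-v(x,t))/\tau$. By (3.1) there is an admissible $a$ such that, in $Q_{r/4}$,
$$v^\tau_t-\operatorname{div}(a\nabla v^\tau)=\operatorname{div}\Big(\mathbf e\int_0^1f(x+\beta\tau \mathbf e,t)\,d\beta\Big).$$
Theorem 3.2 gives $\|v^\tau\|_{L^\infty(Q_{r/8})}\lesssim r^{-N-2}\int_{Q_{r/2}}|\nabla v|+r\|f\|_\infty$. Bound the integral by Hölder's inequality and (3.2), and let $\tau\to0$. ∎

### 5.2. The penalized comparison

The next proposition is the main step. It covers interior and boundary cylinders at once. Balls and cylinders are centered at the origin, and $D=Q_1\cap(\Omega\times\mathbb R)$, $\overline A=\overline A_{B_1}$, $\Theta=\Theta_{B_1}$.

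**Proposition 5.2.** *Let $0<\delta\le1$ and $\int_{Q_1}\Theta\le\delta|Q_1|$. Suppose that an affine function $\ell(x)$ with $|\nabla\ell|=1$ satisfies*
$$B_1\cap\{\ell>\delta\}\subset B_1\cap\Omega\subset\{\ell>0\}.\tag{5.1}$$
*Let $h$ be a weak solution of $h_t-\operatorname{div}(A(x,t,\nabla h))=0$ in $D$, vanishing on $\partial\Omega$, with $|h|\le m$. Then*
$$\int_{Q_{1/2}}(|\nabla h|-Cm)_+^2\lesssim\delta m^2.$$

**Proof.** Replacing $h$ by $h/m$ and $A$ by $A(x,t,m\zeta)/m$, we may assume $m=1$. Define
$$\eta(x,t)=\min\{1-|x|,\sqrt{1+t}\}.$$
Then $|\nabla\eta|\le1$ and $|(\eta^2)_t|\le1$. For $z\in Q_1$, the cylinder $Q_{\eta(z)/2}(z)$ lies in $Q_1$, and $\eta\ge\eta(z)/2$ on it.

For a constant $\kappa>0$ to be fixed in Step 1, let $v$ solve (1.3) in $D$ with zero initial and lateral values. Denote the right-hand side of (1.3) by $f$. Since $|h|\le1$, testing with $(v-1)_+$ and $(-v-1)_+$ shows that
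$$|v|\le1,\qquad\text{and hence}\qquad|f|\le2\kappa\eta^{-2}.\tag{5.2}$$

**Step 1: energy estimate.** The difference $e=v-h$ satisfies, with $(x,t)$ omitted,
$$e_t-\operatorname{div}\big(A(\nabla v)-A(\nabla h)\big)+\frac{\kappa e}{(\eta+\delta)^2}=\operatorname{div}\big(\overline A(\nabla v)-A(\nabla v)\big).$$
Testing with $\eta^2e$ gives
$$
\Lambda_2\int_D\eta^2|\nabla e|^2+\kappa\int_D\frac{\eta^2e^2}{(\eta+\delta)^2}
\le\int_D\Big(\frac{e^2}2+2\Lambda_1\eta|\nabla e||e|+\Theta\,\eta|\nabla v|\big(\eta|\nabla e|+2|e|\big)\Big).
$$
By Young's inequality, the right-hand side is at most
$$\frac{\Lambda_2}2\int_D\eta^2|\nabla e|^2+C_0\int_De^2+C_0\int_D\Theta^2\eta^2|\nabla v|^2,$$
where $C_0=C_0(\Lambda_1,\Lambda_2)$ does not depend on $\kappa$. Fix $\kappa=4C_0$. The penalization then absorbs $C_0e^2$ on $\{\eta\ge\delta\}$. The rest of $D$ has measure $\lesssim\delta$, and $|e|\le2$. Thus
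$$\int_D\eta^2|\nabla e|^2\lesssim\delta+\int_D\Theta^2\eta^2|\nabla v|^2.\tag{5.3}$$

**Step 2: a barrier.** We claim that
$$\eta|v|\lesssim\ell\quad\text{a.e. in }D.\tag{5.4}$$
Let $z_0=(x_0,t_0)\in D$ be a Lebesgue point of $v$, and let $r=\eta(z_0)/2$. If $\ell(x_0)\ge r$, the claim follows from $|v|\le1$. Otherwise $0<\ell<2r$ on $D\cap Q_r(z_0)$. Set
$$b=r^{-2}\big(|x-x_0|^2+t_0-t+M\ell(2r-\ell)\big),\qquad M=\frac{\kappa+N\Lambda_1+1}{\Lambda_2}>1.$$
On the parabolic boundary of $D\cap Q_r(z_0)$ we have $b\ge|v|$. Indeed, $b\ge0=v$ on the part lying over $\partial\Omega$, and $b\ge1$ on the rest.

The Hessian $\nabla^2b=2r^{-2}(I-M\nabla\ell\otimes\nabla\ell)$ is constant and invertible. So by Rademacher's theorem the chain rule applies a.e. to $\overline A(t,\nabla b)$. Using (1.2), (2.1) and (5.2), we get
$$b_t-\operatorname{div}(\overline A(t,\nabla b))\ge r^{-2}(2M\Lambda_2-2N\Lambda_1-1)\ge2\kappa r^{-2}\ge|f|.$$
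The same computation shows that $-b$ is a subsolution. By comparison $|v|\le b$, whence $|v(z_0)|\le2M\ell(x_0)/r$. This proves (5.4).

**Step 3: the gradient of $v$.** Let $\Sigma=D\cap\{\ell<2\delta\}$. We claim that
$$\eta|\nabla v|\le C\quad\text{a.e. in }D\setminus\Sigma,\qquad\int_\Sigma\eta^2|\nabla v|^2\lesssim\delta.\tag{5.5}$$
For $z_0\in D\setminus\Sigma$, put $r=\frac12\min\{\eta(z_0),\ell(x_0)\}$. By (5.1), $Q_r(z_0)\subset D$. On this cylinder, (5.2) and (5.4) give
$$|v|\lesssim\min\Big\{1,\frac{\ell(x_0)}{\eta(z_0)}\Big\}=\frac{2r}{\eta(z_0)},\qquad r|f|\lesssim\frac1{\eta(z_0)}.$$
Lemma 5.1 now proves the first assertion.

For the second, use (3.2) with $\psi=\eta\min\{1,(3-\ell/\delta)_+\}$. This yields
$$\int_\Sigma\eta^2|\nabla v|^2\lesssim\int_{D\cap\{\ell<3\delta\}}\big(v^2+\delta^{-2}\eta^2v^2+\eta^2|fv|\big).$$
The integrand is $\lesssim1$ by (5.2) and (5.4). The domain of integration has measure $\lesssim\delta$ by (5.1).

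**Step 4: conclusion.** Since $\Theta\le2\Lambda_1$ and $\int_{Q_1}\Theta\lesssim\delta$, (5.5) shows that the right-hand side of (5.3) is $\lesssim\delta$. With $C$ as in (5.5), it follows that
$$\int_D(\eta|\nabla h|-C)_+^2\le2\int_D\eta^2|\nabla e|^2+2\int_\Sigma\eta^2|\nabla v|^2\lesssim\delta.$$
Finally, $\eta\ge1/2$ on $Q_{1/2}$. ∎

### 5.3. Equations with measure data

We abbreviate
$$U=|\nabla u|,\qquad U_\rho(z)=\frac1{|\tilde Q_\rho|}\int_{\tilde Q_\rho(z)}U,\qquad g=\mathbb M_1[\omega].$$

**Proposition 5.3.** *There is $\Lambda=\Lambda(N,\Lambda_1,\Lambda_2)\ge1$ with the following property. Let $\Omega$ be $(\delta,R_0)$-Reifenberg flat and $[A]^{R_0}\le\delta\le1/6$. If $z\in\Omega_T$, $0<\rho\le R_0/10$ and $\lambda\ge U_{15\rho}(z)+g(z)$, then*
$$\frac1{|\tilde Q_\rho|}\int_{\tilde Q_\rho(z)}(U-\Lambda\lambda)_+\le\Lambda\big(\sqrt\delta\,\lambda+g(z)\big).\tag{5.6}$$

**Proof.** Let $z=(x,t)$ and $z'=(x,\min\{t+\rho^2/2,T\})$. Then
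$$\tilde Q_\rho(z)\cap\Omega_T\subset Q_\rho(z'),\qquad\overline{Q_{10\rho}(z')}\subset\tilde Q_{15\rho}(z).\tag{5.7}$$
After a translation and a parabolic rescaling that preserves gradients, we may assume $z'=0$ and $\rho=1/2$. Then $R_0\ge5$.

Let $h$ solve the homogeneous equation in $Q_5\cap(\Omega\times\mathbb R)$, with the initial and lateral values of $u_n$. Lemma 3.3, applied to $u_n-h$, gives
$$\int_{Q_5}|\nabla u_n-\nabla h|\lesssim\int_{Q_5}|f_n|,\qquad\int_{Q_5}|\nabla h|\lesssim m_n:=\int_{Q_5}(|\nabla u_n|+|f_n|).\tag{5.8}$$
We now find a constant $c$ with $\int_{Q_2}|h-c|\lesssim m_n$, and a function $\ell$ satisfying (5.1) with $6\delta$ in place of $\delta$.

*Case 1: $B_2\subset\Omega$.* Take $\ell=x_N+2$. Fix $\phi\in C_c^\infty(B_2)$ with $\int\phi=1$, and let $H(t)=\int h\phi\,dx$. The equation gives $|H'(t)|\lesssim\int_{B_2}|\nabla h|\,dx$. Together with Poincaré's inequality on each time slice, this shows that $c=H(0)$ works.

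*Case 2: there is $y\in B_2\cap\partial\Omega$.* Then $B_1\subset B_3(y)\subset B_5$. Apply (2.2) in $B_3(y)$ and take $\ell=(x-y)\cdot\mathbf n+3\delta$. Also by (2.2), $|B_5\setminus\Omega|\gtrsim1$. Since $h$ vanishes on that set, Poincaré's inequality in $B_5$ shows that $c=0$ works.

In both cases Theorem 3.2 gives $|h-c|\lesssim m_n$ in $Q_1$. Proposition 5.2 applied to $h-c$, Hölder's inequality and (5.8) yield
$$\int_{Q_{1/2}}(|\nabla u_n|-Cm_n)_+\lesssim\sqrt\delta\,m_n+\int_{Q_5}|f_n|.$$
By (5.7), $\limsup_n\int_{Q_5}|f_n|\lesssim g(z)$ and $\limsup_n m_n\lesssim\lambda$. Letting $n\to\infty$ proves (5.6). ∎

## 6. Global Gradient Bounds on Reifenberg Flat Domains

In this section $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]^{R_0}\le\delta\le(4\Lambda)^{-2}$. Set
$$r_0=\min\{2\sqrt{\Lambda T},\,R_0/100\}.$$
We first bound the averages at scales above $r_0$. This keeps the constant in (2.4) uniform when $T$ is small.

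**Lemma 6.1.** *For $z\in\Omega_T$ and $\rho\ge r_0$ we have $U_\rho(z)\le C_*\,g(z)$, where $C_*=C(1+T_0/R_0)^{N+1}$.*

**Proof.** The measure $\omega$ is carried by $\tilde Q_{2T_0}(z)$. So for $\rho\ge R_0/100$, (3.4) and Proposition 3.4 give
$$U_\rho(z)\lesssim\rho^{-N-1}\omega(\mathbb R^{N+1})\lesssim(T_0/R_0)^{N+1}g(z).$$
Let $S=\sup_{\rho\ge r_0}U_\rho(z)$, which is finite because $U\in L^1$. If $r_0\le\rho<R_0/100$, then $\Omega_T$ occupies at most the fraction $T/\rho^2\le1/(4\Lambda)$ of $\tilde Q_\rho(z)$. Hence (5.6), with $\lambda=S+g(z)$, gives
$$U_\rho(z)\le\tfrac14\lambda+\Lambda\big(\sqrt\delta\,\lambda+g(z)\big)\le\tfrac12S+(\Lambda+1)g(z).$$
Take the supremum over both ranges of $\rho$ and absorb $S/2$. ∎

**Proposition 6.2.** *Let $w\in A_\infty$, $L=2^{N+2}+2\Lambda$ and $\gamma=\min\{\sqrt\delta,1/(2C_*)\}$. Then, for every $\lambda>0$,*
$$
w(\{\mathbb M(U)>L\lambda,\ g\le\gamma\lambda\}\cap\Omega_T)\lesssim_{[w]_{A_\infty}}\delta^{\theta/2}\,w(\{\mathbb M(U)>\lambda/L\}\cap\Omega_T).\tag{6.1}
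$$

**Proof.** Let $E$ be the set on the left. For $z\in E$, the continuous function $\rho\mapsto U_\rho(z)$ exceeds $\lambda$ somewhere. By Lemma 6.1 it is at most $\lambda/2$ for $\rho\ge r_0$. So there is $r_z<r_0$ with
$$U_{r_z}(z)=\lambda,\qquad U_\rho(z)\le\lambda\quad\text{for all }\rho\ge r_z.\tag{6.2}$$
Vitali's lemma provides disjoint cylinders $P_i=\tilde Q_{r_i}(z_i)$, with $z_i\in E$ and $r_i=r_{z_i}$, whose dilates $5P_i=\tilde Q_{5r_i}(z_i)$ cover $E$.

Let $z\in E\cap5P_i$. For $\rho\ge5r_i$ we have $\tilde Q_\rho(z)\subset\tilde Q_{2\rho}(z_i)$, so $U_\rho(z)\le2^{N+2}\lambda$. Therefore $U_\rho(z)>L\lambda$ for some $\rho<5r_i$, and
$$\mathbb M\big((U-2\Lambda\lambda)_+\chi_{10P_i}\big)(z)>\lambda.$$
By (6.2), we may apply (5.6) at $z_i$ with radius $10r_i$ and level $2\lambda$. The weak $(1,1)$ inequality for $\mathbb M$ then gives $|E\cap5P_i|\lesssim\sqrt\delta\,|P_i|$. By (2.3),
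$$w(E\cap5P_i)\lesssim_{[w]_{A_\infty}}\delta^{\theta/2}w(5P_i).\tag{6.3}$$

Next, $P_i\cap\Omega_T$ contains a cylinder of radius $\gtrsim r_i$. Indeed, its time interval has length at least $\min\{r_i^2/2,T\}\ge r_i^2/(4\Lambda)$. Its base contains a ball of radius $r_i/8$, because either $B_{r_i/2}(x_i)\subset\Omega$, or (2.2) applies with radius $r_i/2$ at a point of $B_{r_i/2}(x_i)\cap\partial\Omega$. Moreover $w$ is doubling, as one sees by applying (2.3) to a thin shell $\tilde Q_r\setminus\tilde Q_{(1-\varepsilon)r}$. Consequently
$$w(5P_i)\lesssim_{[w]_{A_\infty}}w(P_i\cap\Omega_T).$$

Finally, (6.2) gives $\mathbb M(U)\ge2^{-N-2}\lambda>\lambda/L$ on $P_i$. Since the $P_i$ are disjoint, summing (6.3) proves (6.1). ∎

**Proof of Theorem 2.2.** Write $\|\cdot\|$ for the quasi-norm of $L^{q,s}(\Omega_T,dw)$, and let $F_k=\min\{\mathbb M(U),k\}$. Then $\|F_k\|<\infty$, since $w(\Omega_T)<\infty$. Inequality (6.1) remains true with $F_k$ in place of $\mathbb M(U)$: the left side vanishes if $L\lambda\ge k$, and otherwise neither side changes. It follows that
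$$\|F_k\|\le C_1\delta^{\theta/(2q)}\|F_k\|+C_1\gamma^{-1}\|g\|,\qquad C_1=C_1(N,\Lambda_1,\Lambda_2,q,s,[w]_{A_\infty}).$$
Choose $\delta\le(4\Lambda)^{-2}$ with $C_1\delta^{\theta/(2q)}\le1/2$. Absorbing the first term and letting $k\to\infty$, we obtain $\|\mathbb M(U)\|\le2C_1\gamma^{-1}\|g\|$. Since $\gamma^{-1}\le\delta^{-1/2}+2C_*$, this is (2.4). ∎
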